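# Gaussian order-parameter fluctuations in the transverse Ising chain with energy flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the longitudinal magnetization $M_x$ of the transverse Ising chain obeys a central limit theorem throughout the gapless phase that carries an energy flux $j_E$. Eisler, Rácz and van Wijland had inferred this from chains of at most 20 spins. The theorem holds in every ground state, has a polynomial error bound, and extends to all local observables that are odd under spin reversal. At the critical field we identify the scaling function of the spin correlations with a Bessel-kernel determinant. We then prove that the variance of $M_x$ per site is $a\,j_E^{-3/8}+a_0+o(1)$, with explicit constants $a>0$ and $a_0<0$.

## I. Introduction

Fluxes often produce power-law correlations in steady states, and one would like to know whether they also produce non-Gaussian macroscopic fluctuations. The Ising chain with an imposed energy flux [1] is a natural test case. Its order-parameter correlations were found to decay as $r^{-1/2}\cos\kappa r$, exactly at infinite drive and numerically otherwise.

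Eisler, Rácz and van Wijland [2] showed that the transverse magnetization of this chain is Gaussian. For $M_x$ they found Gaussian histograms by diagonalizing short chains. They also obtained a $j_E^{-3/8}$ law for the variance by integrating a perturbative scaling form. The derivation of that form was deferred, and the amplitude of the law was not determined.

Two lines of work come close to the problem. One computes full counting statistics, for fermion bilinears [3] and for order parameters at criticality [4]. But $M_x$ is nonlocal in the fermions, and the critical calculations do not cover the flux phase. The other proves quantum central limit theorems, for mixing states [5], for quasifree fermions and the off-critical XY chain [6], and, with Berry–Esseen bounds, for states of finite correlation length [7]. These results do not apply to a spin operator whose correlations are not absolutely summable. We know of no earlier proof of either statement of Ref. [2] about $M_x$.

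We prove both. At low energy a spin operator transfers a half-integer charge to each Fermi point. The charges $\pm\frac12$ carry nonzero momentum and cancel in the sum over sites, while larger charges have small weight. Thus $M_x$ behaves as if there were a gap.

Section II defines the model and states the results. The low-energy weight is estimated in Sec. III, and the Gaussian law is proved in Sec. IV. Section V treats the width at small flux, and Sec. VI contains final remarks.

## II. The chain with energy flux

On a ring of $N$ sites, with $h>0$, the Hamiltonian of Ref. [2] is

$$
H=-\frac14\sum_j\Big[\sigma^x_j\sigma^x_{j+1}+h\sigma^z_j+\frac{\lambda h}{4}\big(\sigma^x_j\sigma^y_{j+1}-\sigma^y_j\sigma^x_{j+1}\big)\Big],
$$

and $M_x=\frac12\sum_j\sigma_j^x$. The flux phase is $\lambda>\lambda_c=\max(2,2/h)$. An operator is *odd* if it anticommutes with the parity $\prod_j\sigma^z_j$. We write $O_j$ for the translates of $O$.

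**Theorem 1.** *Let $\lambda>\lambda_c$ and let $O$ be a local, Hermitian, odd operator. There is a number $v_O\in[0,\infty)$ with the following property. Let $M=\sum_jw_jO_j$, where at most $L\le N$ of the real weights are nonzero and $\max|w_j|+\sum|w_{j+1}-w_j|\le W$. Put $\|w\|^2=\sum w_j^2$. Then, in every ground state,*

$$
\big|\langle M^2\rangle-v_O\|w\|^2\big|\le CL^{35/36},
$$

$$
\Big|\langle e^{itM/\sqrt L}\rangle-e^{-v_O\|w\|^2t^2/2L}\Big|\le C|t|(1+t^2)L^{-1/36}.
$$

*Here $C$ depends only on $h,\lambda,O,W$. For $O=\sigma^x$, the constant $v=v_O$ is strictly positive.*

By Esseen's smoothing inequality, the cumulative distribution function of $2M_x/\sqrt{vN}$ is therefore uniformly within $O(N^{-1/144})$ of the standard normal one. Taking $N\to\infty$ first gives the same result for blocks of the infinite chain.

On the self-dual line $h=1$, put $\kappa=\arccos(2/\lambda)$. The flux is then $j_E=\sin^2\kappa/4\pi$ [1,2]. Let $C_x(r)=\langle\sigma_0^x\sigma_r^x\rangle$ in the infinite chain. Without flux it equals [8]

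$$
C^0_x(r)=\Big(\frac2\pi\Big)^r\prod_{l=1}^{r-1}\Big(1-\frac1{4l^2}\Big)^{l-r}=\mathcal A r^{-1/4}+O(r^{-9/4}),\qquad \mathcal A=2^{1/12}e^{3\zeta'(-1)}. \tag{1}
$$

With $e_y(k)=\sqrt{yk}\,J_0(yk)$, define on $L^2(0,1)$

$$
\mathsf B_x=\int_0^x|e_y\rangle\langle e_y|\,dy,\qquad \mathcal F(x)=\det(1-2\mathsf B_x).
$$

Throughout, $\chi$ is a fixed smooth even function with values in $[0,1]$, supported in $(-1,1)$ and equal to 1 on $[-\frac12,\frac12]$.

**Theorem 2.** *Let $h=1$ and $\kappa\to0$. Uniformly in $r\ge1$,*

$$
C_x(r)/C_x^0(r)=\mathcal F(\kappa r)+O\big(\kappa(1+\kappa r)\big). \tag{2}
$$

*The limit $\mathcal I=\lim_{X\to\infty}\int_0^\infty x^{-1/4}\mathcal F(x)\chi(x/X)\,dx$ exists and is strictly positive, and*

$$
\lim_{N\to\infty}\frac{4\langle M_x^2\rangle}{N}=v=2\mathcal A\,\mathcal I\,(4\pi j_E)^{-3/8}+v_0+o(1),
$$

*where*

$$
v_0=1+2\mathcal A\zeta(\tfrac14)+2\sum_{r\ge1}\big[C_x^0(r)-\mathcal Ar^{-1/4}\big]<0 .
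$$

### A. Fermions

We recall the standard solution [1,9]. Put

$$
\gamma_{2j-1}=\Big(\prod_{l<j}\sigma_l^z\Big)\sigma_j^x,\qquad \gamma_{2j}=\Big(\prod_{l<j}\sigma_l^z\Big)\sigma_j^y .
$$

In the sector of parity $p=\pm1$, extend the index by $\gamma_{a+2N}=-p\gamma_a$. A bilinear whose indices lie in an arc of the ring is then the same spin operator in both sectors, and it is supported on that arc.

The allowed momenta $q\in(-\pi,\pi]$ satisfy $e^{iqN}=-p$. A Bogoliubov transformation, with coefficients smooth for $q\ne0$, gives fermions $\eta_q$. Each sector is spanned by the Fock states whose occupation numbers $n_q=\eta_q^\dagger\eta_q$ have a prescribed total parity. Their momentum is $\sum qn_q$ modulo $2\pi$. Their energy is $\sum\varepsilon(q)(n_q-\frac12)$, where

$$
\varepsilon(q)=\tfrac12\sqrt{1+h^2-2h\cos q}-\tfrac{\lambda h}4\sin q .
$$

Our $q$ differs from that of Ref. [2] by $\pi$.

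### B. Spectrum and low-lying states

For $\lambda>\lambda_c$, the function $\varepsilon$ is negative exactly on an interval $(q_1,q_2)$ with $0\le q_1<q_2<\pi$, and

$$
|\varepsilon(q)|\ge c\,\mathrm{dist}(q,\{q_1,q_2\}).
$$

One has $q_1=0$ only for $h=1$, and then $q_2=2\kappa$. We call the nonzero $q_i$ *Fermi points*. Let $\bar n_q$ be the indicator function of $(q_1,q_2)$.

We need one fact about Riemann sums. For a continuous, piecewise smooth, periodic function, the sum over either momentum grid equals $N/2\pi$ times the integral, up to $O(1/N)$. If the function has one unit jump, the two sums differ by $\frac12+O(1/N)$ modulo 1, as one sees by subtracting a sawtooth.

The energy of a Fock state is $-\frac12\sum|\varepsilon(q)|+\sum|\varepsilon(q)||n_q-\bar n_q|$. The first term differs between the sectors by $O(1/N)$, and the parity constraint costs $O(1/N)$. Let $E_0$ be the ground energy. A Fock state of energy at most $E_0+\omega$, with $\omega\ge1/N$, therefore satisfies

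$$
\sum_q|\varepsilon(q)|\,|n_q-\bar n_q|\le C\omega. \tag{3}
$$

In particular, the ground space is spanned by boundedly many Fock states, each differing from $\bar n$ in boundedly many modes.

Choose $b\le1$ so that the windows $|q-q_i|\le b$ around the Fermi points are disjoint and lie in $(0,\pi)$. Put $\chi_i(q)=\chi((q-q_i)/b)$ and define the *charges*

$$
\hat\nu_i=\sum_q\chi_i(q)^2n_q .
$$

Compare a Fock ground state with a Fock state of opposite parity that obeys (3) for small $\omega$. The differences $\nu_i$ of their charges and $\mathsf P$ of their momenta satisfy

$$
\nu_i\in\mathbb Z+\tfrac12+O(1/N),\qquad \mathsf P=\sum_i\nu_iq_i+O(\omega)\pmod{2\pi}. \tag{4}
$$

The first relation holds because $\chi_i^2\bar n$ has one unit jump and $n_q=\bar n_q$ wherever $0<\chi_i<1$. For the second, put $g(q)=q-\sum_iq_i\chi_i(q)^2$. Then $|g|\le C|\varepsilon|$ and $g\bar n$ is continuous. Hence $\sum gn_q=\frac N{2\pi}\int g\bar n+O(\omega)$ in both states.

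## III. Low-energy weight of a local operator

### A. Charge transferred to a Fermi point

Fix a Fermi point $q_i$. For $1/N\le d\le b$, let $\mathcal E(d)$ be spanned by the Fock states that have $n_q=\bar n_q$ whenever $d<|q-q_i|\le b$.

**Lemma 1.** *Let $O$ be local, $\nu>0$ and $0<\varrho<\nu^2$. Let $\Omega\in\mathcal E(d)$ be a Fock state. Let $\Pi$ project on the Fock states in $\mathcal E(d)$ whose charge $\hat\nu_i$ differs from that of $\Omega$ by at least $\nu$. Then*

$$
\|\Pi O\Omega\|^2\le Cb^{-2}(d/b)^{\varrho}.
$$

*For $h=1$ and $b=\kappa\le\frac12$, the constant is independent of $\kappa$.*

The exponent $\nu^2$ is the one predicted by bosonization. The proof combines the Mattis–Lieb commutator [10] with a logarithmic test function in the spirit of McBryan and Spencer [11].

*Proof.* We treat $q_2$. For $q_1$, reverse the sign of $k$ below. We may assume that $y=d/b$ is small. Fix $\alpha\in(0,1)$ and an integer $n_0$, and put $\delta=by^\alpha$.

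*Step 1: a test function.* Consider the integers $l$ with $2d<k_l=2\pi l/N\le\delta$. Give sequences on this set the scalar product with weights $1/l$. Since $Nd\geq1$, the constant sequence 1 has squared norm $\ln(\delta/d)+O(1)$.

Let $z_l$ be the component of this sequence orthogonal to $(k_l/\delta)^{2m}$, $1\le m\le n_0$. As $y\to0$, the Gram matrix of these powers tends to the positive definite matrix $1/(2m+2m')$. Their scalar products with 1 stay bounded. Hence

$$
Z:=\sum_l z_l^2/l=\sum_l z_l/l=(1-\alpha)\ln(1/y)+O(1),
$$

and $\sum|z_l|/l\le2Z$ by Cauchy–Schwarz. By Taylor's formula, the function $u(x)=Z^{-1}\sum_l(z_l/l)\cos k_lx$ satisfies

$$
|1-u(x)|\le C(\delta|x|)^{2n_0+2}.
$$

*Step 2: a charge that almost commutes with $O$.* In each sector put

$$
\psi_x=N^{-1/2}\sum_q\chi_i(q)e^{iqx}\eta_q,\qquad Q=\sum_x\big(1-u(x)\big)\psi_x^\dagger\psi_x .
$$

The operator $\psi_x$ is a linear combination of the $\gamma_a$, $a\in\mathbb Z$. Its coefficients are Fourier coefficients of $\chi_i$ times the Bogoliubov coefficients. They do not depend on the sector, and at distance $r$ from $x$ they are bounded by $C_nb(1+br)^{-n}$. At $h=1$ the Bogoliubov angle is linear in $q$, so the bound is uniform in $\kappa$.

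Truncating at distance $|x|/2$ gives $\|[\psi_x^\dagger\psi_x,O]\|\le C_n(1+b|x|)^{-n}$ for $|x|\le N/2$. Therefore

$$
\|[Q,O]\|\le Cb^{-1}y^{\alpha(2n_0+2)}=:\xi . \tag{5}
$$

*Step 3: Gaussian tails.* Put $\rho_k=\sum_q\chi_i(q+k)\chi_i(q)\eta^\dagger_{q+k}\eta_q$. Then

$$
Q=\hat\nu_i-\beta-\beta^\dagger,\qquad \beta=\sum_l\frac{z_l}{2Zl}\,\rho_{-k_l}.
$$

Because $k_l>2d$, the operator $\beta$ annihilates $\mathcal E(d)$. For $d'\le b/2-2\delta$, both $\beta$ and $\beta^\dagger$ map $\mathcal E(d')$ into $\mathcal E(d'+\delta)$ without changing the charge. Moreover,

$$
[\rho_{-k},\rho_{k'}]=\sum_q\chi_i(q+k'-k)\chi_i(q)\big[\chi_i(q+k')^2-\chi_i(q-k)^2\big]\eta^\dagger_{q+k'-k}\eta_q .
$$

For $0<k,k'\le\delta$, the bracket vanishes when $|q-q_i|\le b/2-\delta$. On $\mathcal E(d')$, each remaining term involves modes that are both filled or both empty. The sum therefore vanishes there for $k\ne k'$, and it telescopes to $l$ for $k=k'=k_l$. Thus $[\beta,\beta^\dagger]=1/(4Z)$ on $\mathcal E(d')$.

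For a unit vector $\phi\in\mathcal E(d)$ of charge $\nu'$, it follows that

$$
\|(Q-\nu')^m\phi\|^2=(2m-1)!!\,(4Z)^{-m}\qquad\text{if } d+(m+2)\delta\le b/2 .
$$

For $0\le t\le\nu$ and small $y$, we may take $m=\lfloor2Zt^2\rfloor$. Markov's inequality and $(2m-1)!!\le\sqrt2\,(2m/e)^m$ give

$$
\|\mathbf 1(|Q-\nu'|\ge t)\,\phi\|\le2e^{-Zt^2}. \tag{6}
$$

*Step 4: the overlap.* Shift $Q$ and $\hat\nu_i$ by a constant so that $\Omega$ has charge zero. Let $\phi\in\mathcal E(d)$ be a unit vector containing only charges $\ge\nu$. Charges $\le-\nu$ are treated in the same way.

The operator $Q$ conserves parity and the total particle number in the window. On $\mathcal E(d)$ these determine the charge. So the components of $\phi$ with different charges stay orthogonal under functions of $Q$, and (6) gives

$$
\|\mathbf 1(Q\le t)\phi\|\le2e^{-Z(\nu-t)^2},\qquad 0\le t\le\nu .
$$

Fix a small $\tau$ with $\nu/\tau$ an integer. Let $\vartheta$ rise smoothly from 0 to 1 on $[t-\tau,t]$. The Fourier representation of $\vartheta$ and (5) give $\|[\vartheta(Q),O]\|\le C_\tau\xi$. Applying (6) to $\Omega$, we obtain

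$$
\|\mathbf 1(Q>t)O\Omega\|\le Ce^{-Z(t-\tau)^2}+C\xi,\qquad \tau\le t\le\nu .
$$

Cut the spectrum of $Q$ at $\tau,2\tau,\dots,\nu$ and use Cauchy–Schwarz on each piece. Since $(t-\tau)^2+(\nu-t-\tau)^2\ge(\nu-2\tau)^2/2$, we find

$$
|\langle\phi,O\Omega\rangle|\le Ce^{-Z(\nu-2\tau)^2/2}+C\xi .
$$

Choose $\alpha$ and $\tau$ small, and then $n_0$ large. ∎

### B. Filtered correlations

Let $O$ be Hermitian and odd, and let $\Omega$ be a Fock ground state. The numbers $\kappa_\pm=(q_2\pm q_1)/2$ lie in $(0,\pi)$. Define the local operator $B=\sum_{|j|\le2}a_jO_j$ by

$$
\hat a(k)=\sum_ja_je^{ikj}=\prod_\pm\frac{\cos k-\cos\kappa_\pm}{1-\cos\kappa_\pm}.
$$

Then $\sum a_j=1$ and $B\Omega=\hat a(\mathsf P)O\Omega$. We claim that

$$
\|\mathbf 1(H\le E_0+\omega)B_j\Omega\|^2\le C\omega^2,\qquad\omega\ge1/N. \tag{7}
$$

It suffices to consider small $\omega$. If all $|\nu_i|<1$, then (4) places $\mathsf P$ within $C\omega$ of a zero of $\hat a$. Otherwise some $|\nu_i|\ge1.45$. Since $1.45^2>2$, Lemma 1 with $d=C\omega$ bounds the weight of these states by $C\omega^2$. This proves (7).

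We next filter in energy, as in proofs of clustering [12]. Let $\theta$ be smooth and nondecreasing, with $\theta=0$ below $\frac12$ and $\theta=1$ above 1. Define $f$ by $\int f(t)e^{itE}dt=\theta(E)/E$. All absolute moments of $f$ are finite, because $\theta(E)/E$ and all its derivatives are square integrable. For a local operator $A$, put

$$
A^\omega=\int f(\omega t)\,e^{itH}[H,A]e^{-itH}dt .
$$

With $\theta_\omega=\theta((H-E_0)/\omega)$, we have

$$
A^\omega\Omega=\theta_\omega A\Omega,\qquad (A^\omega)^\dagger\Omega=0,\qquad\|A^\omega\|\le C/\omega. \tag{8}
$$

By the Lieb–Robinson bound [13], a local operator evolved for time $t$ can be approximated within distance $R$ of its support, with error $Ce^{c|t|-R}$ and without changing its parity. For $\omega\le1$, the corresponding error for $A^\omega$ is therefore at most

$$
C_n\omega^{-1}(1+\omega R)^{-n}\qquad\text{for every }n. \tag{9}
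$$

Let $j,l$ be at ring distance $r\ge1$, and put $\omega'=r^{-3/4}$. By (8),

$$
\langle B_jB_l\rangle=\langle B_j(1-\theta_{\omega'})B_l\rangle+\langle[B_j,B_l^{\omega'}]\rangle .
$$

Equations (7) and (9) then give

$$
|\langle B_jB_l\rangle|\le Cr^{-3/2},\qquad |\langle B_j(1-\theta_\omega)B_l\rangle|\le C\min(\omega^2,r^{-3/2}) \tag{10}
$$

for $1/N\le\omega\le1$. The second bound follows from (7) when $\omega\le\omega'$. When $\omega>\omega'$, it follows from the first by subtracting $\langle[B_j,B_l^\omega]\rangle$.

## IV. Distribution of the longitudinal magnetization

### A. The variance

Consider two fermionic Gaussian states with Majorana covariance matrices $\Gamma,\Gamma'$. For an even operator $A$,

$$
|\langle A\rangle_\Gamma-\langle A\rangle_{\Gamma'}|\le\|A\|\sum_{a<a'}|\Gamma_{aa'}-\Gamma'_{aa'}|, \tag{11}
$$

where the sum runs over the Majorana operators in the support of $A$. Indeed, by Wick's theorem, $\partial\langle A\rangle/\partial\Gamma_{aa'}$ equals $\langle\frac14\{\gamma_a,[\gamma_{a'},A]\}\rangle$ up to a phase. Integrating along the segment from $\Gamma$ to $\Gamma'$ gives (11). Sharper bounds appear in Ref. [14].

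In a Fock ground state, $\Gamma$ is a discrete Fourier transform of a function of uniformly bounded variation. Its entries at ring distance $r$ are therefore $O(1/r)$. They differ from their infinite-chain limits by $O((1+r)/N)$. Equation (11) has two consequences:

(i) Even operators of unit norm, on arcs of length $O(R)$ at distance $r$, have covariance at most $CR^2/r$.

(ii) $\langle B_0B_r\rangle$ differs from its infinite-chain limit $G(r)$ by $O((1+|r|)^3/N)$.

Define $v_O=\sum_{r\in\mathbb Z}G(r)$. The sum converges absolutely by (10). The weights have bounded variation and $\sum a_j=1$, so

$$
\Big\|M-\sum_jw_jB_j\Big\|\le C,\qquad \Big|\sum_jw_jw_{j+r}-\|w\|^2\Big|\le C|r| . \tag{12}
$$

Use (ii) for $|r|\le L^{1/5}$ and (10) for larger $|r|$. For Fock ground states this gives

$$
\langle M^2\rangle=v_O\|w\|^2+O(L^{9/10}). \tag{13}
$$

In particular, $v_O\ge0$.

### B. The limit is a Gaussian

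Take $\omega=L^{-1/12}$ and $R=\omega^{-2}$. Let $\tilde O_l$ be the approximation of $O_l^\omega$ within distance $R$, and put $Y=\sum_lw_l\tilde O_l$. By (9), $\|Y-\sum w_lO_l^\omega\|\le C$. Summing the second bound in (10) and using (12), we find

$$
\|(1-\theta_\omega)M\Omega\|^2\le CL\omega^{2/3}.
$$

Together with (8) and (13), this gives

$$
\|M\Omega\|\le C\sqrt L,\qquad\|Y^\dagger\Omega\|\le C,\qquad\|(M-Y)\Omega\|\le CL^{17/36}. \tag{14}
$$

Put $D=[M,Y]$. By (14),

$$
\langle D\rangle=\langle M^2\rangle+O(L^{35/36}). \tag{15}
$$

The operator $D$ is a sum of at most $L$ even operators $w_l[M,\tilde O_l]$. Each has range $O(R)$ and norm $O(\omega^{-3})$. Hence $\|[M,D]\|\le CL\omega^{-5}$, and (i) gives

$$
\|(D^\dagger-\langle D^\dagger\rangle)\Omega\|^2\le C\omega^{-10}L\ln(2L).
$$

Combining this with (13) and (15), we obtain

$$
\|(D^\dagger-v_O\|w\|^2)\Omega\|\le CL^{35/36}. \tag{16}
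$$

The vectors in (14) and (16) are linear in $\Omega$, and the ground space has bounded dimension. These estimates, and with them (15), therefore hold in every ground state. This proves the first bound of Theorem 1.

We finish with a differential equation for the characteristic function, as in the Stein–Tikhomirov method [15]. Let $\varphi(t)=\langle e^{isM}\rangle$ with $s=t/\sqrt L$. By (14),

$$
\varphi'(t)=\frac i{\sqrt L}\langle[e^{isM},Y]\rangle+O(L^{-1/36}).
$$

Taylor's formula for $e^{isM}Ye^{-isM}$ gives, in operator norm,

$$
[e^{isM},Y]=\big(isD+O(s^2\|[M,D]\|)\big)e^{isM}.
$$

Using (16), we obtain

$$
\varphi'(t)=-t\,\frac{v_O\|w\|^2}{L}\,\varphi(t)+O\big((1+t^2)L^{-1/36}\big).
$$

Integration from $\varphi(0)=1$ proves the second bound.

### C. The width does not vanish

Take $M=\sum_j\sigma_j^x$, and let $H_1$ be the sum of the field and flux terms of $H$. Each of these terms contains exactly one factor $\sigma^y$ or $\sigma^z$, so $[M,[H,M]]=-4H_1$. Also $\langle H_1\rangle\le E_0+N/4$, and

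$$
\lim\frac{E_0}N=-\frac1{4\pi}\int|\varepsilon|\,dq\le-\frac1{8\pi}\int|1-he^{iq}|\,dq<-\frac14 .
$$

For large $N$ it follows that

$$
cN\le\langle[M,[H,M]]\rangle\le2\|M\Omega\|\,\|[H,M]\Omega\| .
$$

The operator $i[H,\sigma_0^x]$ is local, Hermitian and odd, so (14) bounds the last factor by $C\sqrt N$. Thus $v>0$, and Theorem 1 is proved. ∎

## V. Width of the Gaussian on the self-dual line

### A. The scaling function

Let $h=1$ and $\tilde\gamma_a=(-1)^a\gamma_a$. The Hamiltonian is invariant under $a\to a+1$. Apart from possible zero modes,

$$
\tilde\gamma_a=N^{-1/2}\sum_{0<k<\pi}\big(e^{ika}\eta_{2k}+\text{h.c.}\big),\qquad -\frac i4\sum_a\tilde\gamma_a\tilde\gamma_{a+m}=\sum_{0<k<\pi}\sin(mk)\big(n_{2k}-\tfrac12\big). \tag{17}
$$

Let $s(k)=-1$ for $k<\kappa$ and $s(k)=1$ otherwise. In the infinite chain,

$$
\langle i\tilde\gamma_a\tilde\gamma_{a+m}\rangle=\frac1\pi\int_0^\pi s(k)\sin mk\,dk\qquad(m\neq0).
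$$

Since $\sigma_j^x\sigma_{j+1}^x=i\tilde\gamma_{2j}\tilde\gamma_{2j+1}$, the correlation $C_x(r)$ is the $2r\times2r$ Pfaffian of these entries. De Bruijn's formula [16] writes it as an $r$-fold integral of the Vandermonde determinant of the points $e^{\pm ik_j}$. Up to a factor independent of $s$, the result is

$$
\int_{[0,\pi]^r}\prod_{i<j}(\cos k_i-\cos k_j)^2\prod_js(k_j)\sin k_j\,dk_j .
$$

Divide by the same integral with $s=1$ and use the orthonormal functions $\phi_n(k)=\sqrt{(n+\frac12)\sin k}\,P_n(\cos k)$, where $P_n$ is the Legendre polynomial. This gives the exact formula

$$
C_x(r)=C_x^0(r)\det(1-2\mathsf K_r)_{L^2(0,\kappa)},\qquad\mathsf K_r=\sum_{n<r}|\phi_n\rangle\langle\phi_n| . \tag{18}
$$

Hilb's formula [17] states that $P_n(\cos k)-(k/\sin k)^{1/2}J_0((n+\frac12)k)$ is $O(k^2)$ for $k\le1/n$, and $O(k^{1/2}n^{-3/2})$ for $1/n\le k\le\pi/2$. Hence $|\phi_n-e_{n+1/2}|\le Ck$. We also have $|e_y|\le C$ and $|\partial_ye_y|\le C(k+\sqrt{k/y})$. On $L^2(0,\kappa)$, these bounds give the trace-norm estimate

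$$
\Big\|\mathsf K_r-\int_0^r|e_y\rangle\langle e_y|\,dy\Big\|_1\le C\kappa\sum_{n<r}\Big(\kappa+\sqrt{\tfrac{\kappa}{n+1}}\Big)\le C\kappa(1+\kappa r).
$$

After rescaling, the integral is $\mathsf B_{\kappa r}$. Both operators are compressions of projections, so they lie between 0 and 1. For such operators,

$$
|\det(1-2A)-\det(1-2A')|\le2\|A-A'\|_1,
$$

because the adjugate of a contraction is a contraction. This proves (2). It also shows that $|\mathcal F|\le1$ and $|\mathcal F'|\le C$.

As a check, $\operatorname{tr}\mathsf B_x=\int_0^x\frac y2[J_0(y)^2+J_1(y)^2]\,dy$, and the next term of the Fredholm series is $O(x^8)$. Therefore

$$
\mathcal F(x)=1-\frac{x^2}2+\frac{x^4}{16}-\frac{x^6}{192}+O(x^8).
$$

The first three terms are those reported in Ref. [2].

### B. Large distances do not contribute

Write $C_x(r)=\int e^{ikr}S(dk)$, where $S$ is a probability measure. The measure $\hat a^2S$ has the summable Fourier coefficients $G(r)$. So $S$ has a continuous density near $k=0$, with value $v/2\pi$ at zero. Put

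$$
\tilde C(r)=\int e^{ikr}\chi(2k/\kappa)\,S(dk).
$$

**Lemma 2.** *For every $n$ and all sufficiently small $\kappa$, one has $|\tilde C(r)|\le C_n(\kappa r)^{-n}$ for $r\ge\kappa^{-11/10}$. The constant is independent of $\kappa$.*

*Proof.* The Fermi velocity of $H$ vanishes as $\kappa\to0$, so we use another Hamiltonian with the same infinite-chain ground state. Put

$$
H'=\sum_{0<k<\pi}\epsilon(k)\big(n_{2k}-\tfrac12\big),\qquad \epsilon(k)=\mu(k)\sin k\,(\cos\kappa-\cos k),\qquad\mu(k)=\sum_{0\le j\le\kappa^{-2}}\cos^{2j}\frac k2 .
$$

The function $\epsilon=\sum_mg_m\sin mk$ is a sine polynomial. By (17), $H'$ is a spin Hamiltonian of finite range.

For $|k|\le\pi$ we have $\mu\ge c(\kappa+|k|)^{-2}$. Cauchy's estimate on discs of radius $(1+j)^{-1/2}$ gives

$$
|\partial_k^n\cos^{2j}(k/2)|\le C_n(1+j)^{n/2}e^{-cjk^2},
$$

so $|\mu^{(n)}|\le C_n(\kappa+|k|)^{-2-n}$. Uniformly in $\kappa$, it follows that

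$$
|\epsilon(k)|\ge c\,\mathrm{dist}(k,\{0,\kappa,\pi\})\ \text{ on }[0,\pi],\qquad|\epsilon^{(n)}|\le C_n\kappa^{1-n}\quad(n\ge1). \tag{19}
$$

Let $\Omega$ be a Fock ground state of $H'$, and define $A^\omega$ and $\theta_\omega$ with $H'$. Take $b=\kappa$ and $\omega=\kappa(\kappa r)^{-1/2}$, and let $N\to\infty$ first. By (19), relations (3) and (4) hold for $H'$, with the constants multiplying $\omega$ independent of $\kappa$.

In the stated range of $r$, each of $1/\kappa$, $1/\omega$ and $r$ is bounded by a fixed power of $\kappa r$. Fixed powers of them are therefore harmless.

The number $\tilde C(r)$ is the limit of $\langle\sigma_r^x\,\chi(2\mathsf P/\kappa)\,\sigma_0^x\rangle$. Insert $1=(1-\theta_\omega)+\theta_\omega$.

*Low energies.* Here $|\mathsf P|\le\kappa/2$, while $\mathsf P=2\kappa\nu_2+O(\omega)$ modulo $2\pi$, with $\nu_2$ asymptotically a half-integer. For any fixed $\nu$ and small $\kappa$, this forces $|\nu_2|\ge\nu$. Lemma 1 bounds the contribution by $C\kappa^{-2}(\omega/\kappa)^{\nu^2-1}$. This suffices, since $\nu$ can be arbitrarily large.

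*High energies.* This contribution is $\sum_jb_j\langle[\sigma^x_{r+j},(\sigma_0^x)^\omega]\rangle$, where the $b_j$ are the Fourier coefficients of $\chi(2k/\kappa)$. They satisfy $|b_j|\le C_n\kappa(1+\kappa|j|)^{-n}$.

Write $[H',\sigma_0^x]=V\sigma_0^x$, where $V$ is twice the sum of the terms of $H'$ that anticommute with $\sigma_0^x$. There are $O(m)$ such terms of range $m$, and $|g_m|\le C_n\kappa^{1-n}m^{-n}$. Thus $\|V\|\le C\kappa^{-2}$, and the terms with $|j|>r/2$ are negligible.

Put $T=|t|+\kappa^{-1}$. The $\tilde\gamma_a$ evolve by convolution with the Fourier coefficients of $e^{-it\epsilon}$. By (19), the coefficient at distance $m$ is at most $C_n(T/m)^n$. Discard the terms of $V$ with $m>r/2$, and truncate the evolved Majorana operators at index distance $r$. What remains commutes with $\sigma_r^x$. Hence

$$
\|[V(t),\sigma_r^x]\|\le C_n\kappa^{-2}r^2(T/r)^n .
$$

The equation $\partial_t\sigma_0^x(t)=iV(t)\sigma_0^x(t)$ and unitarity give

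$$
\|[\sigma_0^x(t),\sigma_r^x]\|\le\Big|\int_0^t\|[V(t'),\sigma_r^x]\|\,dt'\Big| .
$$

Insert both estimates in the definition of $(\sigma_0^x)^\omega$. Since $\omega\le\kappa$, we obtain

$$
\|[(\sigma_0^x)^\omega,\sigma_r^x]\|\le C_n\kappa^{-4}\omega^{-2}r^2(\omega r)^{-n}.
$$

The same bound holds for $\sigma^x_{r+j}$ with $|j|\le r/2$. As $\omega r=(\kappa r)^{1/2}$, the lemma follows. ∎

### C. Expansion at small flux

Take $X\in[2\kappa^{-1/10},4\kappa^{-1/10}]$. We have $v=\sum_r\tilde C(r)$. By Lemma 2, inserting the factor $\chi(\kappa r/X)$ changes this sum by $O(\kappa)$. The Fourier series of that factor is $O(\kappa)$ for $\kappa/4\le|k|\le\pi$, so we may then replace $\tilde C$ by $C_x$. Using (2), we find

$$
v=1+2\sum_{r\ge1}C_x^0(r)\,\Phi(\kappa r)+O(\kappa^{1/4}X^{7/4}),\qquad\Phi(x)=\mathcal F(x)\chi(x/X).
$$

The error is $O(\kappa^{3/40})$. We have $\Phi(0)=1$ and $|\Phi'|\le C$. By (1), the factor $\Phi$ may therefore be dropped from the terms $C_x^0(r)-\mathcal Ar^{-1/4}$ at cost $O(\kappa)$. For the remaining sum, use

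$$
\sum_{1\le r\le y}r^{-1/4}=\tfrac43y^{3/4}+\zeta(\tfrac14)+O(y^{-1/4})\qquad(y>0)
$$

and integrate by parts. The resulting error is $O(\kappa^{1/4}X^{3/4})$. With $\mathcal I(X)=\int_0^\infty x^{-1/4}\Phi(x)\,dx$, we obtain

$$
v=2\mathcal A\kappa^{-3/4}\mathcal I(X)+v_0+O(\kappa^{3/40}).
$$

The left side does not depend on $X$. Choosing $\kappa=(X/2)^{-10}$ shows that $|\mathcal I(X')-\mathcal I(X)|\le CX^{-33/4}$ for $X\le X'\le2X$. Hence $\mathcal I$ exists and $|\mathcal I-\mathcal I(X)|\le CX^{-33/4}$. Consequently,

$$
v=2\mathcal A\,\mathcal I\,\kappa^{-3/4}+v_0+O(\kappa^{3/40}). \tag{20}
$$

Since $\kappa^2=4\pi j_E(1+O(j_E))$, this is the stated expansion.

It remains to determine the signs. By (1), the second difference of $\ln[r^{1/4}C_x^0(r)]$ at $r\ge2$ is

$$
\tfrac14\ln(1-r^{-2})-\ln\big(1-\tfrac14r^{-2}\big)<0 .
$$

A concave sequence with a finite limit is nondecreasing, so $2/\pi\le r^{1/4}C_x^0(r)\le\mathcal A$. Since $\zeta(\frac14)=-0.813\ldots<-\frac45$,

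$$
v_0\le1+2\mathcal A\zeta(\tfrac14)<1-\frac{16}{5\pi}<0 .
$$

If $\mathcal I$ were zero or negative, (20) would make the variance negative at small flux. Hence $\mathcal I>0$, and Theorem 2 is proved. ∎

## VI. Final remarks

The flux closes the gap, but it also moves the dominant soft modes of the order parameter away from zero momentum. Higher harmonics can return to zero momentum at commensurate values of $q_1$ and $q_2$. Lemma 1 shows that they are too weak to matter, so the Gaussian law has no exceptional points in the flux phase.

The exponents in our error terms are not meant to be optimal. We have not proved that the width decreases monotonically at all values of the flux. Its asymptotics at the phase boundaries with $h\ne1$ are also not treated here.

## References

[1] T. Antal, Z. Rácz and L. Sasvári, Phys. Rev. Lett. **78**, 167 (1997).

[2] V. Eisler, Z. Rácz and F. van Wijland, arXiv:cond-mat/0301473.

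[3] S. Groha, F. H. L. Essler and P. Calabrese, arXiv:1803.09755; F. Ares, M. A. Rajabpour and J. Viti, arXiv:2012.14012.

[4] A. Lamacraft and P. Fendley, Phys. Rev. Lett. **100**, 165706 (2008); M. Collura, F. H. L. Essler and S. Groha, arXiv:1706.07939.

[5] D. Goderis and P. Vets, Commun. Math. Phys. **122**, 249 (1989); T. Matsui, Ann. Henri Poincaré **4**, 63 (2003).

[6] T. Matsui, Rev. Math. Phys. **14**, 675 (2002).

[7] M. Cramer, F. G. S. L. Brandão, M. Guţă, Á. M. Alhambra and M. Scandi, arXiv:2605.03829.

[8] T. T. Wu, Phys. Rev. **149**, 380 (1966); P. Pfeuty, Ann. Phys. **57**, 79 (1970).

[9] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).

[10] D. C. Mattis and E. H. Lieb, J. Math. Phys. **6**, 304 (1965).

[11] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[12] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); see also D. Buchholz, *ibid.* **129**, 631 (1990).

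[13] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); S. Bravyi, M. B. Hastings and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).

[14] L. Bittel, A. A. Mele, J. Eisert and L. Leone, arXiv:2409.17953.

[15] A. N. Tikhomirov, Theory Probab. Appl. **25**, 790 (1980).

[16] N. G. de Bruijn, J. Indian Math. Soc. **19**, 133 (1955).

[17] G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, 1975), Theorem 8.21.6.
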